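\documentclass{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\square$\vskip 2ex}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sep}{\mathrm{sep}}

\title{Polynomial first integrals of the pulson and landmark geodesic flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Pulsons are particle-like waves whose motion is the geodesic flow of the cometric $(G(q_i-q_j))$. For $G=e^{-|x|}$ they are the multipeakons of the Camassa-Holm equation, and the flow has a complete involutive set of first integrals polynomial in the momenta. We prove the converse. In a class of decaying kernels containing the Gaussian kernel, the Cauchy kernel and the Sobolev kernels of all orders $s\geq 1$, the flow of $n\geq 3$ pulsons has such a set of integrals, of whatever degrees, only if $G=e^{-\nu|x|}$. The proof evaluates a hypothetical integral near a collision. We also show that, for rapidly decreasing kernels, the flow of $n\geq3$ landmarks in dimension two or more never has such a set.
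\end{abstract}

\section{Introduction}
This paper concerns the family of equations
\begin{equation}\label{eqEP}
m_t+um_x+2u_xm=0,\qquad u=G*m,
\end{equation}
where $G$ is a continuous even function with $G(0)=1$. For $G=e^{-|x|}$ this is, up to a rescaling of time, the Camassa-Holm equation \cite{CH}. For a general kernel, \eqref{eqEP} has solutions
$$
u(t,x)=p_1(t)G(x-q_1(t))+\cdots+p_n(t)G(x-q_n(t)),
$$
called $n$-pulsons \cite{FH}. Here $(q,p)$ obeys Hamilton's equations with the energy
\begin{equation}\label{energy}
H_1(q,p)=\frac12\sum_{i,j=1}^np_ip_jG(q_i-q_j),
\end{equation}
and $q$ belongs to $Q_n=\{q_1<\cdots<q_n\}$. If the matrix $h=(G(q_i-q_j))$ is positive definite, the motion is the geodesic flow of $g=h^{-1}$, known in shape analysis as the landmark metric. Translations are isometries of $g$, so the momentum
$$
H_0(q,p)=p_1+\cdots+p_n
$$
is conserved, and two pulsons are integrable for every $G$.

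Calogero and Fran\c coise \cite{C,CF} proved integrability for all $n$ when $G=a+b\cos\nu x+c\sin\nu|x|$, with $c,\nu$ both real or both imaginary, and in the limiting case $G=a+b|x|+cx^2$. The only decaying kernels on this list are the peakon kernels $e^{-\nu|x|}$. Our problem is whether any other decaying kernel gives an integrable flow.

\paragraph{Admissible kernels.} Put $W=1-G$ on $(0,\infty)$. We call $G$ \emph{admissible} if
\begin{itemize}
\item[(G1)] $h$ is positive definite whenever the $q_i$ are distinct;
\item[(G2)] $G$ is smooth on $(0,\infty)$ and tends to $0$ at infinity together with all its derivatives;
\item[(G3)] as $x\to0^+$, either $W'(x)\to\nu\in(0,\infty)$ (a \emph{corner}), or $xW'(x)/W(x)\to\gamma\in(1,\infty)$ (a \emph{round} top).
\end{itemize}
No rate of decay is required. Condition (G3) is automatic if $G$ is $C^2$ on $[0,\infty)$. Indeed, if there is no corner then $G''(0)<0$ by Bochner's theorem, so $\gamma=2$. Thus $e^{-x^2}$ and $1/(1+x^2)$ are admissible. So are the normalised Green functions of $(1-\partial_x^2)^s$ for all real $s\geq1$, with $\gamma=\min(2s-1,2)$ for $s>1$. Every admissible kernel satisfies $0<W<2$ and $W(x)\leq Cx$, and $W'>0$ near $0$.

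\paragraph{Polynomial integrability.} By an \emph{integral} we mean a function $F(q,p)$, polynomial in $p$ with coefficients smooth on the configuration space, such that $\{H_1,F\}=0$. Its homogeneous components are the Killing tensors of $g$. We call $F$ \emph{invariant} if also $\{H_0,F\}=0$. A flow with $N$ degrees of freedom is \emph{polynomially integrable} if it has $N$ integrals in involution whose differentials are independent at some point. We put no restriction on their degrees or on the growth of their coefficients, and we do not assume them to be invariant.

\paragraph{Overview.}
Multipeakons are polynomially integrable \cite{CF,RB}, and Kry\'nski \cite{K} derived their integrals explicitly from a bi-Hamiltonian structure. For other confined kernels, Fringer and Holm \cite{FH} found numerically that pulsons behave much like solitons, although the equations are expected to be non-integrable in general \cite{HH}. The earlier searches for integrable kernels prescribe the form of a Lax pair \cite{C} or of a Poisson bracket \cite{HH} and study the resulting functional equation. They do not exclude integrals of high degree, and we know of no earlier result that does. In higher dimensions two landmarks are integrable \cite{MM} (see also \cite{HPS}).

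Our main result, Theorem \ref{thm_n}, states that for an admissible kernel and any $n\geq3$ the $n$-pulson flow is polynomially integrable if and only if $G=e^{-\nu|x|}$. It rests on Theorem \ref{thm_3}: for every other admissible kernel, each invariant integral of three pulsons is a polynomial in $H_0$ and $H_1$. Theorem \ref{thm_d} shows that in dimension $d\geq2$ no rapidly decreasing kernel gives a polynomially integrable flow with $n\geq 3$.

The main idea comes from \cite{K}. There the integrals are followed into a collision, where they stay polynomial in suitably rescaled variables, and this controls the colliding peakons. We use the same fact in the opposite direction. In Section 2 we determine the leading term of an unknown integral when one pulson carries almost all the momentum. In Section 3 we transport this term along the flow to a neighbourhood of the triple collision. The resulting expression contains the whole function $W$, and it must be a polynomial in $p$. This forces $G$ to be an exponential. Section 4 passes from three pulsons to $n$ by counting dimensions, and Section 5 treats $d\geq2$.

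Two further ingredients are classical. One is the passage to leading terms of integrals along an invariant manifold \cite{Z}. The other, used in Section 5, is the principle of kinetic theory that an additional conservation law must be a collision invariant (compare \cite{ZS}).

\section{Leading terms of first integrals}
In this section and the next, $n=3$ and $G$ is admissible. Our convention is that $\{A,B\}=\sum_i(\partial_{p_i}A\,\partial_{q_i}B-\partial_{q_i}A\,\partial_{p_i}B)$ is the derivative of $B$ along the flow of $A$. Denote
$$
x=q_2-q_1,\qquad y=q_3-q_2,\qquad z=x+y,\qquad P=H_0,
$$
and
$$
K=\frac12H_0^2-H_1=p_1p_2W(x)+p_2p_3W(y)+p_1p_3W(z).
$$
A function commuting with $P$ commutes with $H_1$ if and only if it commutes with $K$.

Let $\tau$ be a primitive of $1/W$. Since $W<2$ and $W(x)\leq Cx$, it is a diffeomorphism of $(0,\infty)$ onto $\R$. Put
$$
\theta_2=\tau(x),\qquad\theta_3=\tau(z),\qquad I_2=p_2W(x),\qquad I_3=p_3W(z).
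$$
Then $\sum p_i\,dq_i=P\,dq_1+I_2\,d\theta_2+I_3\,d\theta_3$, so the new coordinates are canonical. We write invariant functions in terms of $P$, $I=(I_2,I_3)$ and
$$
\theta=\theta_2\in\R,\qquad r=\theta_3-\theta_2>0,
$$
and we set
$$
\kappa=I_2+I_3,\qquad J=I_2I_3W(r).
$$
In these variables $\{\kappa,\cdot\}=\partial_\theta$ and
$$
K=P\kappa+K_2,\qquad K_2=-\kappa\left(\frac{I_2}{W(x)}+\frac{I_3}{W(z)}\right)+\frac{I_2I_3W(y)}{W(x)W(z)}.
$$

Let $F\neq0$ be an invariant integral, homogeneous of degree $D$ in $p$. Expand
\begin{equation}\label{expansion}
F=\sum_{k=j}^DP^{D-k}F_k(\theta,r,I),\qquad F_j\neq0,
\end{equation}
where $F_k$ is homogeneous of degree $k$ in $I$. We call $j$ the \emph{order} of $F$ and $\Phi=F_j$ its \emph{leading term}. On functions of $(r,I)$ define
$$
L=\{J,\cdot\}=(I_2-I_3)W(r)\partial_r+I_2I_3W'(r)(\partial_{I_2}-\partial_{I_3}).
$$
Up to the direction of time, this vector field describes two pulsons at distance $r$ with momenta $I_2$ and $I_3$.

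\begin{lemma}\label{lemma_far}
The leading term $\Phi$ does not depend on $\theta$, and $L^{D-j+1}\Phi=0$.
\end{lemma}
\begin{proof}
Set $F_k=0$ for $k<j$ and for $k>D$. Collecting powers of $P$ in $\{K,F\}=0$ we obtain
\begin{equation}\label{recursion}
\partial_\theta F_{k+1}=-\{K_2,F_k\}\qquad\text{for all }k.
\end{equation}
In particular $\partial_\theta\Phi=0$. All limits below are taken as $\theta\to\infty$, locally uniformly in $(r,I)$ and with all derivatives in these variables. We have $y=\int_\theta^{\theta+r}W(\tau^{-1}(s))\,ds$. Hence (G2) gives $y\to r$, $K_2\to J-\kappa^2$ and $\partial_\theta K_2\to0$. We claim that for all $k\geq 0$
\begin{equation}\label{growth}
\theta^{-k}F_{j+k}\to\frac{(-L)^k\Phi}{k!},\qquad\theta^{-k}\partial_\theta F_{j+k}\to0.
\end{equation}
This holds for $k=0$. Suppose it holds for $k$. Since $\kappa$ commutes with functions of $(r,I)$, equation \eqref{recursion} gives
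$$
\theta^{-k}\partial_\theta F_{j+k+1}\to-\left\{J-\kappa^2,\frac{(-L)^k\Phi}{k!}\right\}=\frac{(-L)^{k+1}\Phi}{k!}.
$$
Integration in $\theta$ yields the first limit in \eqref{growth} for $k+1$, and division by $\theta$ yields the second. It remains to take $k=D-j+1$, for which $F_{j+k}=0$.
\end{proof}

\begin{lemma}\label{lemma_two}
Let $\Phi(r,I)$ be a homogeneous polynomial in $I$ with coefficients smooth in $r>0$. If $L^N\Phi=0$ for some $N$, then $\Phi$ is a polynomial in $\kappa$ and $J$ with constant coefficients.
\end{lemma}
\begin{proof}
Put $\Delta=I_2-I_3$, so that $\Delta^2=\kappa^2-4J/W(r)$. Every polynomial in $I$ splits uniquely into a symmetric and an antisymmetric part, $A+\Delta B$, where $A$ and $B$ are polynomials in $(\kappa,J)$ with coefficients depending on $r$. With $\partial_r$ now taken at fixed $\kappa$ and $J$, we have
$$
LA=\Delta W\partial_rA,\qquad L(\Delta B)=2J\frac{W'}{W}B+\Delta^2W\partial_rB.
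$$
Thus $L$ exchanges symmetric and antisymmetric polynomials.

Assume first that $\Phi=A+\Delta B$ satisfies $L\Phi=0$. Then $\partial_rA=0$ and $L(\Delta B)=0$. The symmetric polynomial $(\Delta B)^2=(\kappa^2-4J/W(r))B^2$ is annihilated by $L$, so as a polynomial in $(\kappa,J)$ it is independent of $r$. It is divisible by $\kappa^2-4J/W(r)$ for every $r$, and $W$ takes infinitely many values. Therefore $B=0$, which proves the lemma for $N=1$.

If the least possible $N$ is at least $2$, then $L^{N-1}\Phi=f(\kappa,J)$ for a non-zero polynomial $f$. By homogeneity $f(1,\cdot)\neq0$. The antisymmetric part $\Delta B$ of $L^{N-2}\Phi$ satisfies
\begin{equation}\label{clock}
L(\Delta B)=f(\kappa,J).
\end{equation}
By (G3) there is $r_0>0$ with $W'(r)\geq W(r)/(2r)$ on $(0,r_0]$. Consider the integral curve of $L$ starting at $r=r_0$, $I_2=\epsilon$, $I_3=1-\epsilon$, where $\epsilon>0$ is small. Along it $\kappa=1$ and $J=\epsilon(1-\epsilon)W(r_0)$. While $\Delta<0$ the variable $r$ decreases, and
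$$
W(r)=\frac{J}{I_2(1-I_2)}\geq4J,\qquad\dot I_2=J\frac{W'(r)}{W(r)}\geq\frac{J}{2r}.
$$
So $\Delta$ reaches $0$ at a finite time $t_\epsilon$, at a point $r_\epsilon$ with $W(r_\epsilon)=4J$. By \eqref{clock},
$$
t_\epsilon=\frac{(1-2\epsilon)B(r_0,1,J)}{f(1,J)}
$$
is a rational function of $\epsilon$. Since $|\dot r|\leq W(r)$, we have $t_\epsilon\geq\tau(r_0)-\tau(r_\epsilon)\to\infty$ as $\epsilon\to0$. On the other hand $Jt_\epsilon\leq2\int_\epsilon^{1/2}r\,dI_2$. Here $r\leq r_0$, and $r\to0$ for each fixed $I_2$. Hence $\epsilon t_\epsilon\to0$. No rational function has both of these properties.
\end{proof}

Combining the two lemmas we obtain
\begin{corollary}\label{cor_lead}
The leading term of a homogeneous invariant integral of order $j$ has the form
\begin{equation}\label{phi}
\Phi=\varphi(\kappa,J)=\sum_{0\leq i\leq j/2}c_i\kappa^{j-2i}J^i,\qquad c_i\in\R.
\end{equation}
\end{corollary}

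\section{First integrals of 3-pulsons}
In the case of a corner we rescale $q$ so that $\nu=1$. The flow of $K$ is given by
\begin{equation}\label{flow}
\begin{aligned}
\dot q_1&=p_2W(x)+p_3W(z),&\qquad\dot p_1&=p_1(p_2W'(x)+p_3W'(z)),\\
\dot q_2&=p_1W(x)+p_3W(y),&\dot p_2&=p_2(p_3W'(y)-p_1W'(x)),\\
\dot q_3&=p_1W(z)+p_2W(y),&\dot p_3&=-p_3(p_1W'(z)+p_2W'(y)).
\end{aligned}
\end{equation}
It preserves the signs of the $p_i$. We take all $p_i>0$ and $P=1$. Denote
$$
\rho=\frac{W(z)}{W(x)},\qquad\sigma=\frac{W(y)}{W(x)},\qquad\lambda=\frac{I_2}{I_3}=\frac{p_2}{p_3\rho}.
$$
From \eqref{flow} we get
\begin{equation}\label{thetadot}
\dot\theta_2=p_1-p_2-p_3(\rho-\sigma),\qquad\dot\theta_3=p_1-p_3-p_2\frac{1-\sigma}{\rho}.
\end{equation}
Moreover $\dot r=\dot\theta_3-\dot\theta_2$ and $\dot\lambda/\lambda=\dot p_2/p_2-\dot p_3/p_3+W'(x)\dot\theta_2-W'(z)\dot\theta_3$. For small $z$ we have $\dot p_1>0$, so $p_1$ can serve as the independent variable. After the substitution $p_2=\lambda\rho p_3$ the factor $p_3$ cancels, and we obtain
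\begin{equation}\label{reduced}
\begin{aligned}
p_1\frac{dr}{dp_1}&=\frac{\lambda(\rho-1+\sigma)+\rho-1-\sigma}{\lambda\rho W'(x)+W'(z)},\\
\frac{p_1}{\lambda}\frac{d\lambda}{dp_1}&=\frac{(\lambda\rho+1)W'(y)-(\lambda\rho+\rho-\sigma)W'(x)+(1+\lambda-\lambda\sigma)W'(z)}{\lambda\rho W'(x)+W'(z)}.
\end{aligned}
\end{equation}
The right-hand sides are functions of $(x,r,\lambda)$ only. They have limits at the triple collision.

\begin{lemma}\label{lemma_ode}
As $x\to0$, locally uniformly in $(r,\lambda)\in(0,\infty)^2$, we have $\rho-\sigma\to1$ and the system \eqref{reduced} converges to
\begin{equation}\label{lim_corner}
p_1\frac{dr}{dp_1}=\frac{2\lambda(e^r-1)}{1+\lambda e^r},\qquad\frac{p_1}{\lambda}\frac{d\lambda}{dp_1}=\frac{1+2\lambda-\lambda e^r}{1+\lambda e^r}
\end{equation}
for a corner, and to
\begin{equation}\label{lim_round}
p_1\frac{dr}{dp_1}=r,\qquad\frac{d\lambda}{dp_1}=0
\end{equation}
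for a round top.
\end{lemma}
\begin{proof}
Recall that $r=\int_x^zds/W(s)$. In particular $z\to0$. For a corner $W'\to1$ and $W(s)/s\to1$ at $0$. Hence $z/x\to e^r$, $\rho\to e^r$ and $\sigma\to e^r-1$, which gives \eqref{lim_corner}.

For a round top, integration of $sW'(s)/W(s)=\gamma+o(1)$ shows that $W(x)/x\to0$ and that
\begin{equation}\label{regvar}
\frac{W(s)}{W(x)}=\left(\frac sx\right)^{\gamma+o(1)},\qquad\frac{W'(s)}{W'(x)}=(1+o(1))\left(\frac sx\right)^{\gamma-1+o(1)}\qquad\text{as }s,x\to0.
\end{equation}
Since $\int_x^{2x}ds/W\geq x/W(2x)\to\infty$, we have $z<2x$ for small $x$, and therefore $y\leq rW(2x)=o(x)$. Now \eqref{regvar} gives
$$
\rho\to1,\qquad\sigma\to0,\qquad\frac{y}{W(x)}\to r,\qquad\frac{W'(z)}{W'(x)}\to1,\qquad\frac{W'(y)}{W'(x)}\to0.
$$
By the mean value theorem $(\rho-1)/W'(x)\to r$. Finally
$$
\frac{\sigma}{W'(x)}=\frac{W(y)}{yW'(y)}\cdot\frac{y}{W(x)}\cdot\frac{W'(y)}{W'(x)}\to0.
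$$
Dividing the numerators and denominators in \eqref{reduced} by $W'(x)$ we arrive at \eqref{lim_round}.
\end{proof}

Both limit systems are elementary. The system \eqref{lim_corner} is exactly \eqref{reduced} for the Calogero-Fran\c coise kernel $1-|x|$. In terms of $\mu=\lambda e^r$ it reads
$$
p_1\frac{d\mu}{dp_1}=\mu,\qquad p_1\frac{d}{dp_1}\log(e^r-1)=\frac{2\mu}{1+\mu},
$$
so it conserves $\mu/p_1$ and $(e^r-1)/(1+\mu)^2$. The system \eqref{lim_round} conserves $r/p_1$ and $\lambda$.

Fix $\eta>0$ and a point $p$ of the triangle
$$
T=\{p\ :\ p_1+p_2+p_3=1,\ p_1>3/4,\ p_2>0,\ p_3>0\}.
$$
For a corner define $K_*$, $r_*$, $\lambda_*$ by
\begin{equation}\label{star_corner}
K_*=p_1p_2+\eta p_2p_3+(1+\eta)p_1p_3,\qquad e^{r_*}-1=\eta\left(\frac{p_1+p_2}{p_1}\right)^2,\qquad\lambda_*=\frac{p_2e^{-r_*}}{p_1p_3},
\end{equation}
and for a round top by
\begin{equation}\label{star_round}
K_*=p_1(p_2+p_3),\qquad r_*=\frac{\eta}{p_1},\qquad\lambda_*=\frac{p_2}{p_3}.
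\end{equation}
In both cases put
$$
J_*=K_*^2\frac{\lambda_*}{(1+\lambda_*)^2}W(r_*).
$$

\begin{lemma}\label{lemma_collision}
Let $F(x,y,p)$ be a homogeneous invariant integral of order $j$ with the leading term \eqref{phi}. Then for all $\eta>0$ and $p\in T$
$$
\lim_{\delta\to0}W(\delta)^{-j}F(\delta,\eta W(\delta),p)=\varphi(K_*,J_*).
$$
\end{lemma}
\begin{proof}
Consider the solution of \eqref{flow} starting at $x=\delta$, $y=\eta W(\delta)$ with the momenta $p$. As $\delta\to0$ we have $K/W(\delta)\to K_*$. For a corner the initial values of $(e^r-1,\lambda e^r)$ tend to $(\eta,p_2/p_3)$. For a round top the same is true of $(r,\lambda)$. Let $\Gamma$ be the solution of the limit system with these initial values, continued up to $p_1=1$. The conservation laws above show that $\Gamma$ is a compact arc in $(0,\infty)^2$ which ends at $(r_*,\lambda_*)$. For a corner one uses here the identity $p_1p_3+p_2=(p_1+p_2)(p_2+p_3)$, valid on $T$. Let $U\subset(0,\infty)^2$ be a compact rectangle containing $\Gamma$ in its interior.

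Given a small $\epsilon>0$, Lemma \ref{lemma_ode} provides $x_0>0$ with the following properties. For $x\leq x_0$ and $(r,\lambda)\in U$, the derivative $W'$ is positive on $(0,z]$, we have $\rho-\sigma\leq2$, and the right-hand sides of \eqref{reduced} differ from their limits by less than $\epsilon$.

As long as $x\leq x_0$ and $(r,\lambda)\in U$, the momentum $p_1$ increases within $(3/4,1)$, and $\dot\theta_2\geq1/4$ by \eqref{thetadot}. Apply Gronwall's inequality in the variable $p_1$. For small $\delta$ it shows that $(r,\lambda)$ stays within $C\epsilon$ of $\Gamma(p_1)$, where $C$ is independent of $\epsilon$ and $\delta$. Thus $(r,\lambda)$ does not leave $U$, and $x$ reaches $x_0$ in a finite time.

We evaluate $F$ at that time. Since $K=p_1\kappa+p_2p_3W(y)$ is conserved and $x_0$ is fixed, we have $I_2,I_3,p_2,p_3=O(W(\delta))$. Hence $p_1\to1$ and $\kappa/W(\delta)\to K_*$ as $\delta\to0$, and $(r,\lambda)$ lies within $C\epsilon+o(1)$ of $(r_*,\lambda_*)$. The point $(\theta,r)$ lies in a compact set independent of $\delta$, so \eqref{expansion} gives
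$$
F=\varphi(\kappa,J)+O(W(\delta)^{j+1})=\kappa^j\varphi\left(1,\frac{\lambda W(r)}{(1+\lambda)^2}\right)+O(W(\delta)^{j+1}).
$$
As $F$ is constant along the solution, the lemma follows by letting first $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

Although the three pulsons merge in this limit, the argument $r_*$ of $W$ in $J_*$ can take any positive value. This is what determines the kernel.

\begin{theorem}\label{thm_3}
Let $G$ be an admissible kernel which is not of the form $e^{-\nu|x|}$. Then every invariant integral of the 3-pulson flow is a polynomial in $H_0$ and $H_1$.
\end{theorem}
\begin{proof}
The homogeneous components of an invariant integral are invariant integrals. So let $F\neq0$ be homogeneous of degree $D$ and order $j$, with the leading term \eqref{phi}. Fix $\eta>0$ and use $(p_1,p_3)$ as coordinates on $T$. By Lemma \ref{lemma_collision}, $\varphi(K_*,J_*)$ is a pointwise limit on $T$ of polynomials of degree at most $D$. Hence it is itself a polynomial of degree at most $D$.

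Let $p_3\to0$ with $p_1\in(3/4,1)$ fixed. Formulae \eqref{star_corner} and \eqref{star_round} give
\begin{equation}\label{edge}
K_*\to p_1(1-p_1),\qquad\frac{J_*}{p_3}\to\eta\,p_1(1-p_1)\,v(r),
\end{equation}
where $r=\lim r_*$. The function $v$, and a coordinate $s\in(0,\infty)$ on the half-line $r>0$, are given by
$$
\begin{aligned}
&v(r)=\frac{W(r)}{1-e^{-r}},&\qquad&s=\sqrt{e^r-1}=\frac{\sqrt\eta}{p_1}&\qquad&\text{for a corner},\\
&v(r)=\frac{W(r)}{r},&&s=r=\frac{\eta}{p_1}&&\text{for a round top}.
\end{aligned}
$$
The function $v$ is positive and continuous. At both ends of $(0,\infty)$ it tends to $1$ for a corner and to $0$ for a round top. In particular it is bounded.

Suppose that $c_i\neq0$ for some $i\geq1$, and take the least such $i$. Since $K_*$ is a polynomial, so is $\varphi(K_*,J_*)-c_0K_*^j$. By \eqref{edge} the latter is divisible by $p_3^i$, and its coefficient of $p_3^i$ equals
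$$
c_i\,\eta^i\,(p_1(1-p_1))^{j-i}\,v(r)^i.
$$
This must be a polynomial in $p_1$. So $v(r)^i$ is a rational function of $p_1\in(3/4,1)$ whose only possible finite poles are $0$ and $1$. There is no pole at $1$, because $v$ is bounded. Consequently $v^i$ is a Laurent polynomial in $s$ on the interval $(s_0,4s_0/3)$, where $s_0$ is $\sqrt\eta$ or $\eta$.

As $\eta$ varies these intervals overlap and cover $(0,\infty)$, so $v^i$ is a single Laurent polynomial on $(0,\infty)$. Being bounded, it is constant. For a round top this is impossible. For a corner it means $W=1-e^{-r}$, which is excluded by assumption.

Thus $\varphi=c_0\kappa^j$ with $c_0\neq0$. The polynomial $c_0K_*^j$ restricts to $c_0(p_1(1-p_1))^j$ on $p_3=0$, so $2j\leq D$. Now $F-c_0P^{D-2j}K^j$ is an invariant integral of degree $D$ which is either zero or of order greater than $j$. After finitely many such subtractions we reach zero.
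\end{proof}

\section{First integrals of $n$-pulsons}
An integral of $n$ pulsons may vanish when $p_4=\cdots=p_n=0$, so Theorem \ref{thm_3} cannot be applied by restriction. We count integrals instead. We need the standard fact that the Killing tensor equation is of finite type \cite{W,BCEG}.

\begin{proposition}\label{prop_finite}
Let $F$ be an integral of degree at most $D$ of a Riemannian metric on an open subset of $\R^N$. Then every partial derivative of order $D+1$ of a coefficient of $F$ is a linear combination of the partial derivatives of order at most $D$ of the coefficients of $F$. The multipliers are universal smooth functions of a finite jet of the metric, and they vanish for metrics with constant coefficients.
\end{proposition}

So the $D$-jet of the coefficients satisfies a linear ordinary differential equation along every curve. On connected domains this has two consequences.
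\begin{itemize}
\item[(a)] An integral is determined by this jet at one point. The integrals of degree at most $D$ form a finite-dimensional space, and an integral vanishing on an open set is zero.
\item[(b)] Let a sequence of metrics, on domains exhausting $\Omega$, converge in $C^\infty_{loc}(\Omega)$ to a Riemannian metric. Then any sequence of their integrals of degree at most $D$, with bounded jets at a fixed point, has a subsequence converging in $C^\infty_{loc}$ to an integral of the limit metric.
\end{itemize}
Choosing bases with orthonormal jets, we can apply (b) to linear spaces of integrals without loss of dimension. We call such a space \emph{involutive} if its elements commute pairwise. This property passes to the limit.

By the \emph{product system} we mean $n-1$ pulsons together with a free particle. Its configuration space is $Q_{n-1}\times\R$ and its Hamiltonian is $H'+\frac12p_n^2$, where $H'$ is the energy of $n-1$ pulsons. By (G2) it is the limit of the $n$-pulson system under the shift $q_n\mapsto q_n+R$, $R\to\infty$.

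\begin{lemma}\label{lemma_nil}
Every integral of degree at most $D$ of the product system is annihilated by $\partial_{q_n}^{D+1}$. Every integral of the $n$-pulson system is annihilated by a power of $\{H_0,\cdot\}$.
\end{lemma}
\begin{proof}
For an integral $F=\sum_{k=0}^Dp_n^kf_k$ of the product system we have $\partial_{q_n}f_{k-1}=-\{H',f_k\}$, with $f_{D+1}=0$. Descending induction gives $\partial_{q_n}^{D-k+1}f_k=0$. The same argument, applied to each variable, shows that the integrals of $\frac12|p|^2$ on $\R^n$ are polynomials in $q$.

The operator $\partial=\{H_0,\cdot\}=\sum\partial_{q_i}$ acts on the finite-dimensional space of $n$-pulson integrals of degree at most $D$. Let $F\neq0$ be a complex eigenvector, $\partial F=\omega F$. Shift $q_k\mapsto q_k+kR$ for all $k$, normalise the jet, and let $R\to\infty$. By (b) we get a non-zero integral of $\frac12|p|^2$ with the same eigenvalue. It is a polynomial in $q$, so $\omega=0$.
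\end{proof}

\begin{lemma}\label{lemma_inv}
Consider either the $n$-pulson system with $Y=H_0$, or the product system with $Y=p_n$, and put $\partial=\{Y,\cdot\}$. Let $V$ be an involutive space of integrals of degree at most $D$ with $\partial^\ell V=0$. Then there is an involutive space $\tilde V$ of integrals of degree at most $D+\ell$ such that $\partial\tilde V=0$ and $\dim\tilde V\geq\dim V$. If $V$ commutes with $H_0$, then so does $\tilde V$.
\end{lemma}
\begin{proof}
The translates $e^{t\partial}V$ are involutive spaces of integrals. They lie in $V+\partial V+\cdots+\partial^{\ell-1}V$, and their Pl\"ucker coordinates are polynomials in $t$. Hence they converge, as $t\to\infty$, to an involutive space $V'$ of the same dimension. This space is invariant under all $e^{t\partial}$, and so under $\partial$. If $V$ commutes with $H_0$ then so does $V'$, because $\{Y,H_0\}=0$.

Let $V_0=V'\cap\ker\partial$. Then $\dim V'\leq\ell\dim V_0$. If $V_0=V'$ we take $\tilde V=V'$. Otherwise we take
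$$
\tilde V=V_0+YV_0+\cdots+Y^{\ell-1}V_0,
$$
and it suffices to show that this sum is direct. Choose $F\in V'$ with $\partial F\neq0$, and suppose that $\sum_{i=0}^kY^if_i=0$ with $f_i\in V_0$. Since $F$ commutes with the $f_i$, the bracket with $F$ gives $\sum_iiY^{i-1}f_i=0$ on the open set where $\partial F\neq0$. After $k$ such steps we find $f_k=0$ on this set. By (a), $f_k=0$.
\end{proof}

Let $N_n(D)$ denote the largest dimension of an involutive space of invariant $n$-pulson integrals of degree at most $D$.

\begin{lemma}\label{lemma_count}
$N_n(D)\leq(2D+2)N_{n-1}(2D+1)$.
\end{lemma}
\begin{proof}
Take such a space of dimension $N_n(D)$ and shift $q_n$ to infinity. By (b) we get an involutive space of integrals of the product system which has the same dimension and commutes with $H_0$. By Lemma \ref{lemma_nil} we may apply Lemma \ref{lemma_inv} with $\ell=D+1$. The elements of the resulting space $\tilde V$ do not depend on $q_n$. So they are polynomials in $p_n$ whose coefficients are invariant integrals of $n-1$ pulsons, and all degrees are at most $2D+1$.

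Let $\tilde V_k$ consist of the elements of degree at most $k$ in $p_n$. Taking the coefficient of $p_n^k$ embeds $\tilde V_k/\tilde V_{k-1}$ into the invariant integrals of $n-1$ pulsons. The image is involutive, as one sees from the coefficient of $p_n^{2k}$ in the bracket of two elements of $\tilde V_k$. Summation over $0\leq k\leq2D+1$ completes the proof.
\end{proof}

\begin{theorem}\label{thm_n}
Let $G$ be admissible and $n\geq3$. The $n$-pulson flow is polynomially integrable if and only if $G=e^{-\nu|x|}$ for some $\nu>0$.
\end{theorem}
\begin{proof}
For $G=e^{-\nu|x|}$ the existence of $n$ independent polynomial integrals in involution is known \cite{CF,RB,K}. Let $G$ be any other admissible kernel. Theorem \ref{thm_3} gives $N_3(D)\leq(D+1)^2$, and then Lemma \ref{lemma_count} gives
\begin{equation}\label{bound}
N_n(D)=O(D^{n-1})\qquad\text{as }D\to\infty.
\end{equation}
Suppose that $F_1,\ldots,F_n$ are independent integrals in involution, of degrees at most $a$. Put $\partial=\{H_0,\cdot\}$. By Lemma \ref{lemma_nil} there is $b$ with $\partial^{b+1}F_i=0$ for all $i$. The polynomials of degree at most $k$ in $F_1,\ldots,F_n$ form an involutive space of dimension $\binom{k+n}{n}$. Its elements have degree at most $ak$ in $p$, and by the Leibniz rule they are annihilated by $\partial^{bk+1}$. Lemma \ref{lemma_inv} yields
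$$
N_n((a+b)k+1)\geq\binom{k+n}{n}\geq\frac{k^n}{n!},
$$
which contradicts \eqref{bound} for large $k$.
\end{proof}

\paragraph{The Degasperis-Procesi kernel.} The kernel $G=e^{-|x|}(2-e^{-|x|})$ is admissible. Its Fourier transform is $12/((1+\xi^2)(4+\xi^2))$, and $W=(1-e^{-x})^2$. Integrability of its geodesic flow was announced in the preprint \cite{R}, in connection with the conservation laws of the Degasperis-Procesi peakons. Theorem \ref{thm_n} shows that this cannot hold with polynomial integrals. For the cubic Degasperis-Procesi invariant $p_1p_2p_3W(x)W(y)$ the failure can be seen directly. In its logarithmic derivative along \eqref{flow} the coefficient of $p_1$ is $W'(y)(W(z)-W(x))/W(y)-W'(z)$, which tends to $W'(x)\neq0$ as $y\to0$.

\section{First integrals of landmarks in higher dimensions}
Now let $q_i,p_i\in\R^d$ with $d\geq2$, let $n\geq 3$, and let
\begin{equation}\label{energy_d}
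H_1=\frac12\sum_{i,j=1}^n\langle p_i,p_j\rangle G(|q_i-q_j|).
\end{equation}
The configuration space $Q$ of $n$ distinct points is connected. We assume that (G1) holds for points of $\R^d$, that $G$ is smooth on $(0,\infty)$, and that $G$ and all its derivatives decrease faster than any power at infinity. We call such kernels \emph{rapidly decreasing}. Condition (G3) is not needed. We write $\sep(q)=\min_{i\neq j}|q_i-q_j|$, and $O(R^{-\infty})$ stands for $O(R^{-N})$ for every $N$.

\begin{lemma}\label{lemma_infty}
For every integral $F$ there is a unique polynomial $F^\infty(q,p)$ such that the coefficients of $F-F^\infty$ and their first derivatives are $O(|q|^{-\infty})$ as $|q|\to\infty$ in the region $\sep(q)\geq|q|^{1/4}$. The map $F\mapsto F^\infty$ is injective and preserves sums, products and Poisson brackets. In particular $F^\infty$ commutes with $\frac12|p|^2$.
\end{lemma}
\begin{proof}
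Let $D\geq1$ bound the degree of $F$, and let $\Xi(q)$ be the $D$-jet of its coefficients. By Proposition \ref{prop_finite}, in the direction of each coordinate $q^a$ of $\R^{nd}$ we have $\partial_a\Xi=(S_a+E_a(q))\Xi$. Here the $S_a$ are the constant, commuting, nilpotent matrices that describe differentiation of polynomials of degree at most $D$, and $E_a=O(\sep(q)^{-\infty})$ for large $\sep(q)$. The vector $\tilde\Xi=\exp(-\sum q^aS_a)\Xi$ therefore satisfies a linear system with coefficients $O(|q|^{2D}\sep(q)^{-N})$ for every $N$.

Along the ray $tq$, $t\geq1$, these coefficients have the integral $O(|q|^{2D+1}\sep(q)^{-N})$. Hence $\tilde\Xi$ has a limit along each ray in $Q$, and the limit is non-zero if $F\neq0$. The limit does not depend on the ray. Indeed, two configurations can be joined by a compact path in $Q$, and the integral of the coefficients over this path dilated by $t$ tends to $0$ as $t\to\infty$. In the region $\sep(q)\geq|q|^{1/4}$ the vector $\tilde\Xi$ differs from its limit by $O(|q|^{-\infty})$. We define $F^\infty$ as the polynomial whose jet at $q=0$ is this limit.

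A polynomial tending to zero at infinity in an open cone vanishes. This gives uniqueness, and uniqueness gives the compatibility with sums, products and brackets. Finally $H_1^\infty=\frac12|p|^2$.
\end{proof}

We next consider two landmarks alone, in the canonical variables
$$
c=\frac{q_1+q_2}{2},\qquad w=q_1-q_2,\qquad P=p_1+p_2,\qquad\xi=\frac{p_1-p_2}{2}.
$$
With $W=W(|w|)$, the quantities $P$, $w\wedge\xi$ and $K=(\frac14|P|^2-|\xi|^2)W$ are conserved, and
\begin{equation}\label{twobody}
\dot c=\left(1-\frac W2\right)P,\qquad\dot w=2W\xi,\qquad\dot\xi=K\frac{\nabla W}{W}.
\end{equation}
Call a solution \emph{scattering} if it exists for all $t$ and $(q-tp,p)$ has limits with $\xi\neq0$ as $t\to\mp\infty$. These limits are its \emph{incoming} and \emph{outgoing data}.

In the variables $(q-tp,p)$, on a fixed neighbourhood of a scattering solution, the right-hand side of the equations is $O((1+|t|)^{-\infty})$ together with its derivatives. So Gronwall's inequality holds there with a constant independent of the time interval. In particular the incoming data of scattering solutions form an open set, on which the outgoing data depend smoothly.

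If the incoming data $(c,w,P,\xi)$ satisfy $w\wedge\xi\neq0$, the relative motion takes place in the plane spanned by $w$ and $\xi$. Let $R_\alpha$ denote the rotation of this plane by the angle $\alpha$. The conservation laws and the first equation of \eqref{twobody} show that the outgoing data have the form
\begin{equation}\label{outgoing}
(c+s_0P,\ R_\chi(w+t_0\xi),\ P,\ R_\chi\xi),\qquad s_0,t_0,\chi\in\R.
\end{equation}

\begin{lemma}\label{lemma_angle}
The number $\chi/\pi$ is irrational on a dense subset of some non-empty open set of incoming data.
\end{lemma}
\begin{proof}
If $K=0$ and $\xi\neq0$, then $\xi$ is constant and $w$ moves along a line. When the line passes at a distance $b>0$ from the origin, this is a scattering solution with $\chi=0$. Now vary $K$ by changing $|P|$, with the other incoming data fixed. By \eqref{twobody}, the derivative at $K=0$ of the component of the outgoing $\xi$ normal to the line equals
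$$
\frac{1}{2|\xi|}\int_\R\frac{\partial_bW}{W^2}\,dx=-\frac{A'(b)}{2|\xi|},\qquad A(b)=\int_\R\frac GW\,dx,
$$
where $G$ and $W$ are evaluated at $\sqrt{b^2+x^2}$. Abel's inversion formula reads
$$
\frac{G(s)}{W(s)}=-\frac1\pi\int_s^\infty\frac{A'(b)\,db}{\sqrt{b^2-s^2}},\qquad s>0.
$$
Hence $A'(b)\neq0$ for some $b$. So $d\chi\neq0$ on a non-empty open set, and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma_rot}
For every integral $F$ and all $i\neq j$, the polynomial $F^\infty$ commutes with
$$
M_{ij}=|(q_i-q_j)\wedge(p_i-p_j)|^2.
$$
\end{lemma}
\begin{proof}
We may take $i=1$, $j=2$. Fix arbitrary values of $(q_k,p_k)$ for $k\geq3$. We first show that $F^\infty$ has the same value on the incoming and on the outgoing data of any scattering solution for the pair $1,2$.

Choose distinct non-zero vectors $e_3,\ldots,e_n$, and supplement the scattering solution by the free motions $q_k+Re_k+tp_k$. For $|t|\leq\sqrt R$ all mutual distances other than $|w|$ are of order $R$. So this uncoupled motion solves the equations of $n$ landmarks up to $O(R^{-\infty})$. By the uniform Gronwall inequality, the exact solution that agrees with it at $t=-\sqrt R$ stays $O(R^{-\infty})$ close to it until $t=\sqrt R$.

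At $t=\pm\sqrt R$ the separation is of order $\sqrt R$ and $|q|$ is of order $R$, so Lemma \ref{lemma_infty} applies. Now $F$ is conserved by the exact flow and $F^\infty$ by the free flow. Hence the values of $F^\infty$ on the incoming and outgoing data, with the other variables equal to $(q_k+Re_k,p_k)$, differ by $O(R^{-\infty})$. The difference is a polynomial in $R$. Therefore it vanishes identically, in particular at $R=0$.

Take incoming data with $\chi/\pi$ irrational and define
$$
f(\alpha,s,t)=F^\infty(c+sP,\ R_\alpha(w+t\xi),\ P,\ R_\alpha\xi),
$$
with the variables of the other landmarks suppressed. Rotations of $(w,\xi)$, translations of $c$ and shifts of time are symmetries of \eqref{twobody}. So the first part of the proof and \eqref{outgoing} give
$$
f(\alpha+\chi,s+s_0,t+t_0)=f(\alpha,s,t)\qquad\text{for all }\alpha,s,t.
$$
The function $f$ is a finite sum $\sum_kf_k(s,t)e^{\mathrm{i}k\alpha}$ with polynomial coefficients, and $e^{\mathrm{i}k\chi}f_k(s+s_0,t+t_0)=f_k(s,t)$. Comparing the terms of top degree we get $f_k=0$ for $k\neq0$. Thus $\partial_\alpha f=0$.

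The Hamiltonian vector field of $M_{12}=4|w\wedge\xi|^2$ is a multiple of the generator of $R_\alpha$. Hence $\{M_{12},F^\infty\}=0$ at the chosen data. By Lemma \ref{lemma_angle} this polynomial vanishes on a dense subset of an open set, and so everywhere.
\end{proof}

\begin{theorem}\label{thm_d}
Let $d\geq2$ and $n\geq3$, and let $G$ be a rapidly decreasing kernel. Then the geodesic flow \eqref{energy_d} is not polynomially integrable.
\end{theorem}
\begin{proof}
Suppose that $F_1,\ldots,F_{nd}$ are independent integrals in involution. By Lemma \ref{lemma_infty} the polynomials $F_k^\infty$ commute and are algebraically independent. So their differentials are independent on a dense open set, where their common level sets are Lagrangian. By Lemma \ref{lemma_rot} the Hamiltonian vector fields of $M_{12}$ and $M_{13}$ are tangent to these level sets. Hence $\{M_{12},M_{13}\}=0$ identically.

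On the other hand, if all $q_i$ and $p_i$ lie in one coordinate plane then $M_{ij}=\ell_{ij}^2$ with $\ell_{ij}=\det(q_i-q_j,p_i-p_j)$, and
$$
\{M_{12},M_{13}\}=4\ell_{12}\ell_{13}\left(\langle q_1-q_3,p_1-p_2\rangle-\langle q_1-q_2,p_1-p_3\rangle\right).
$$
This is not identically zero.
\end{proof}

\paragraph{Other kernels.} For kernels that are admissible and rapidly decreasing, Theorems \ref{thm_n} and \ref{thm_d} settle the problem in all dimensions. A flow of three or more landmarks is polynomially integrable exactly when it is the multipeakon flow on the line. Our arguments do not cover periodic or growing kernels, kernels with singularities away from the origin, one-dimensional kernels with an unbounded derivative at the origin, or algebraic decay in dimension $d\geq2$. They also leave open the existence of integrals that are only rational in the momenta.

\end{document}
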